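\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25truemm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\calE}{\mathcal{E}}
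\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oP}{\overline{P}}
\newcommand{\lto}{\longrightarrow}

\title{\bf Lifting finite local torsors over twisted curves\\ by extracting $p$th roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Otabe solved the embedding problem with solvable kernel for finite local torsors over root stacks of affine curves, and deduced the solvable case of a purely inseparable analogue of the Abhyankar conjecture. We give a short direct proof of his theorem. At each step, the required torsor is obtained by extracting a $p$th root of a section, and the section is produced from an equivariant map to a projective space or an affine space. The proof needs no gerbes, no obstruction classes and no Brauer groups of stacks.
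\end{abstract}

\section{Introduction}

\subsection{The Abhyankar conjecture and its purely inseparable analogue}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $X$ a smooth connected projective curve over $k$ of $p$-rank $\gamma$. Choose $n\ge 1$ distinct closed points $x_0,\dots,x_{n-1}$ of $X$, and let $U$ be their complement. The \textit{Abhyankar conjecture} \cite{ab57}, a theorem of Raynaud \cite{ra94} and Harbater \cite{ha94}, lists the finite quotients of the \'etale fundamental group of $U$. An early step in its proof was Serre's treatment of \textit{embedding problems} with solvable kernel over the affine line \cite{se90}. Harbater showed in addition that the covers may be chosen tame at all the $x_i$ but one.

Nori's \textit{fundamental group scheme} $\pi^{\N}(U)$ \cite{no82} also has quotients $G$ which are finite and \textit{local}, i.e.\ connected. Otabe showed that the character group $\X(G)=\Hom(G,\G_m)$ of such a quotient embeds into $(\Q_p/\Z_p)^{\oplus\gamma+n-1}$, and asked whether this is the only restriction (cf.~\cite[Proposition 3.1 and Question 3.3]{ot18}). He answered the question affirmatively for nilpotent groups in \cite{ot18} and for solvable groups in \cite{ot19}. For non-abelian simple groups in characteristic $p>5$, see Otabe--Tonini--Zhang \cite{otz}. The result of \cite{ot19} comes with a counterpart of Harbater's tameness condition. Following Biswas--Borne \cite{bb}, it is expressed by means of root stacks.

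\subsection{Main theorem}

Fix $0\le m\le n-1$, and put $X_m=X\setminus\{x_0,\dots,x_m\}$ and $\bfD=(x_i)_{m<i<n}$. For a tuple $\bfr=(r_i)_{m<i<n}$ of non-negative integers, let
\begin{equation*}
\fX^{\bfr}=\sqrt[p^{\bfr}]{\bfD/X_m}
\end{equation*}
be the root stack of order $p^{r_i}$ at $x_i$. For $m=n-1$ it is just $U$. A $G$-torsor is \textit{Nori-reduced} if it contains no torsor under a proper subgroup scheme of $G$. We will reprove the following result.

\begin{thm}(Otabe, cf.~\cite[Theorems 1.8 and 4.30]{ot19})\label{thm:main}
Let $G$ be a finite local $k$-group scheme, $G'$ a normal subgroup scheme and $G''=G/G'$. Assume that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\X(G)$ embeds into $(\Q_p/\Z_p)^{\oplus\gamma+n-1}$;
\item $G''$ is a quotient of $\varprojlim_{\bfr}\pi^{\N}(\fX^{\bfr})$;
\item $G'$ is solvable.
\end{enumerate}
Then, for some $\bfr$, the stack $\fX^{\bfr}$ carries a Nori-reduced $G$-torsor which is a scheme.
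\end{thm}

\begin{cor}(cf.~\cite[Corollary 1.9]{ot19})\label{cor:main}
Every finite local solvable $k$-group scheme satisfying (i) is a quotient of $\pi^{\N}(U)$.
\end{cor}

The proof in \cite{ot19} is cohomological. It shows that the obstructions to lifting vanish in the second fppf cohomology of the root stacks. For this it computes their Brauer groups with Lieblich's twisted sheaves \cite{li08} and resolves group schemes of height one by vector groups. It then reduces to split extensions and parametrizes the lifts by first cohomology. Fundamental gerbes are used to compare different root stacks, and a theorem of Alper \cite{alp13} to obtain a scheme.

We construct the lifts directly. By induction it is enough to treat a minimal normal subgroup $N$ of $G$, which is the Frobenius kernel of $\G_m$ or of a vector group. In the first case we map the given $G/N$-torsor equivariantly to a projective space, and in the second case to an affine space. This yields a family of sections $s$, and a $p$th root of any of them defines a lift $P_s$. The lift is Nori-reduced unless $s$ comes from a complement of $N$ in $G$, and there are too few complements to account for all $s$. Split and non-split extensions are treated together, and the root stacks enter only through their affine charts. Apart from descent and basic facts on finite group schemes, we use two classical theorems.
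\begin{itemize}
\item[(T)] Every Severi--Brauer variety over $k(X)$ has a rational point (Tsen, cf.~\cite[Chapters 5 and 6]{gs}).
\item[(J)] Multiplication by $p$ on $\Pic^0(X)$ is surjective, with kernel of order $p^{\gamma}$ (cf.~\cite[\S6 and \S15]{mu}).
\end{itemize}

\begin{rem}
The induction, and the idea of comparing lifts with splittings, are taken from Serre \cite{se90} and Otabe \cite{ot18}\cite{ot19}. The facts (T) and (J) also underlie Otabe's vanishing theorem, and our use of (T) is a geometric form of Lieblich's extension of a twisted line bundle from the generic point. Obtaining torsors by pullback from the quotient of a representation is the classical method of Noether (cf.~\cite{se92}). The affine space in \S\ref{subsec:alpha} is modelled on the Krasner--Kaloujnine embedding \cite{kk}. Lemmas \ref{lem:sections}, \ref{lem:scheme} and \ref{lem:count} are known. We indicate their sources and prove them in full.
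\end{rem}

The paper is arranged as follows. In \S\ref{sec:RS} we prove the two lemmas on root stacks that we need. In \S\ref{sec:EP} we construct the lifts and deduce Theorem \ref{thm:main}.

\section*{Notation}

We write $K=k(X)$ and $X_m=\Spec A$. Subgroups are closed subgroup schemes, groups act on the left, and torsors are taken in the fppf topology. Formulas involving points refer to points with values in arbitrary schemes. We identify a finite-dimensional vector space with its vector group.

Let $P$ be a $G$-torsor over a stack $\fX$ and $Z$ a $G$-scheme. The \textit{twist} $(P\times Z)/G\to\fX$ is locally isomorphic to $Z\times\fX$, and its sections are the equivariant maps $P\to Z$. The twist of a representation is a vector bundle. The twist of an affine space on which $G$ acts by affine transformations is a torsor under a vector bundle.

Fundamental group schemes are based at a point of $U(k)$. A torsor under a finite local group $G$ has exactly one $k$-point above the base point. Hence $G$-torsors over $\fX^{\bfr}$ correspond to homomorphisms $\pi^{\N}(\fX^{\bfr})\to G$, and the Nori-reduced torsors correspond to the surjections. Since every finite gerbe over $k$ is neutral, our definition of Nori-reducedness agrees with \cite[Definition 5.10]{bv15}.

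\section{Root stacks and torsors over them}\label{sec:RS}

\subsection{Charts and sections}

For each $i>m$, choose an affine neighbourhood $\Spec B\subseteq U\cup\{x_i\}$ of $x_i$ with an \'etale coordinate $t\in B$ whose only zero is $x_i$. For a power $q$ of $p$, put
\begin{equation*}
B_q=B[z]/(z^q-t).
\end{equation*}
This is a Dedekind domain, being a domain which is \'etale over $k[z]$. The group $\mu_q$ acts on it by scaling $z$; equivalently, $B_q$ is $\Z/q\Z$-graded with $\deg z=1$. The stack $\fX^{\bfr}$ is obtained by gluing $U$ and the quotients $[\Spec B_q/\mu_q]$ with $q=p^{r_i}$ (cf.~\cite[\S2]{cadman}). We call $\Spec B_q$ the \textit{chart} at $x_i$.

The equation $z=0$ defines a Cartier divisor $\fx_i$ on $\fX^{\bfr}$. A nonzero rational section $s$ of a line bundle $\calM$ on $\fX^{\bfr}$ has a divisor
\begin{equation*}
\divi(s)=\divi_U(s)+\sum_{i>m}a_i\fx_i,
\end{equation*}
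where $a_i$ is its order at $z=0$ on the chart, and $s$ generates $\calM(-\divi(s))$. Let $\unit=(1,\dots,1)$. The natural map $\fX^{\bfr+\unit}\to\fX^{\bfr}$ is given on the charts by $z\mapsto z^p$, so it pulls $\fx_i$ back to $p\fx_i$.

\begin{lem}(cf.~\cite[\S3]{brv} for (2))\label{lem:sections}
Let $\fX=\fX^{\bfr}$.
\begin{enumerate}
\item Every torsor under a vector bundle on $\fX$ has a section.
\item If $\calY\to\fX$ is proper and representable by schemes, then every section over $\Spec K$ extends to $\fX$.
\item A torsor $P\to\fX$ under a finite group scheme is Nori-reduced if and only if its restriction to $\Spec K$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On a chart, pushing a quasi-coherent sheaf forward to $X_m$ means taking the part of degree $0$ of a graded module. This is exact and $X_m$ is affine, so $\Gamma(\fX,-)$ is exact on quasi-coherent sheaves. A torsor under $\calE$ is the preimage of $1$ in an extension $0\to\calE\to\calE'\to\scrO_{\fX}\to0$, and $1$ lifts to a global section of $\calE'$.

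(2) By the valuative criterion, the section extends over $U$ and over each chart $\Spec B_q$. The two pullbacks of the latter extension to $\mu_q\times\Spec B_q$ agree where $z\ne0$. They agree everywhere, because $z$ is a nonzerodivisor and $\calY\to\fX$ is separated. Thus the extension descends to $[\Spec B_q/\mu_q]$.

(3) For a subgroup $H$, the $H$-torsors contained in $P$ correspond to the sections of the finite morphism $P/H\to\fX$. Now apply (2).
\end{proof}

\subsection{Torsors which are schemes}

\begin{lem}(cf.~\cite[Lemma 4.18]{ot19})\label{lem:scheme}
Let $G$ be a finite $k$-group scheme and $P$ a $G$-torsor over $\fX^{\bfr}$. For some $\bfr'\le\bfr$, the torsor $P|_U$ extends to a $G$-torsor over $\fX^{\bfr'}$ which is a scheme.
\end{lem}

\begin{proof}
Since $P|_U$ is a scheme, we may work near one point $x_i$ and then glue. On the chart, $P$ becomes a $G$-torsor $\Spec R\to\Spec B_q$ with a commuting action of $\mu_q$. The fibre $\Spec R/zR$ is a trivial $G$-torsor over $k$, so $\mu_q$ acts on it by translations through a homomorphism $\mu_q\to G$. Let $\mu_e$ be the kernel. Then $R/zR$ has a homogeneous basis whose degrees are divisible by $e$. Lift it to homogeneous elements of $R$. After shrinking $\Spec B$ around $x_i$, these form a $B_q$-basis of $R$. Hence
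\begin{equation*}
R=R'\otimes_{B_{q/e}}B_q,\qquad\text{where }R'=R^{\mu_e}\text{ and }B_{q/e}=B[z^e].
\end{equation*}
By faithfully flat descent, $\Spec R'$ is a $\mu_{q/e}$-equivariant $G$-torsor over $\Spec B_{q/e}$. So $Y=[\Spec R'/\mu_{q/e}]$ is a $G$-torsor over the root stack of order $q/e$, and it agrees with $P$ away from $x_i$.

The action of $\mu_{q/e}$ on $\Spec R'$ is free. Away from $x_i$, it is free already on the base. On the fibre $\Spec R'/z^eR'=\Spec R/zR$, it is free because $\mu_q/\mu_e\to G$ is injective. The quotient of an affine $k$-scheme by a free action of a finite group scheme is an affine scheme (cf.~\cite[\S12]{mu}), so $Y$ is a scheme.
\end{proof}

\section{Embedding problem over root stacks}\label{sec:EP}

\subsection{Minimal normal subgroups}

Let $G$ be a finite local $k$-group scheme. In \S\S3.1--3.3, $N$ is a solvable subgroup which is minimal among the nontrivial normal subgroups of $G$. We put $\oG=G/N$ and fix a Nori-reduced $\oG$-torsor $\oP\to\fX^{\bfr}$.

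\begin{lem}\label{lem:minimal}
Either $N\simeq\mu_p$ and $N$ is central, or $N\simeq\alpha_p^d$ for some $d\ge1$. In the second case, the conjugation action of $\oG$ on $N$ is the restriction of a linear action on $\G_a^d$.
\end{lem}

\begin{proof}
Derived subgroups (cf.~\cite[Chapter 6]{mi17}) and Frobenius kernels are preserved by automorphisms defined over any $k$-algebra. Hence those of $N$ are normal in $G$. The first differs from $N$ and the second is nontrivial, so by minimality $N$ is commutative and killed by Frobenius. In the same way, the Frobenius kernel of the Cartier dual $N^D$ is $G$-stable. Its annihilator in $N$ is then normal in $G$, so this kernel is $0$ or $N^D$.

If it is $0$, then $N^D$ is \'etale and the connected group $G$ acts trivially on it. Thus $N$ is central and diagonalizable, and $N\simeq\mu_p$ by minimality. If it is $N^D$, then Frobenius and Verschiebung both vanish on $N$, which means that $N\simeq\alpha_p^d$ (cf.~\cite[Chapter III]{de72}). Over any $k$-algebra, an endomorphism of $\alpha_p^d$ is given by additive polynomials of degree less than $p$ in each variable, and so is linear.
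\end{proof}

\begin{rem}
The lemma replaces the decomposition of a commutative kernel into unipotent and diagonalizable factors used in \cite[Lemma 4.31]{ot19}. That decomposition needs some care, since only the diagonalizable factor is always normal in $G$. For example, take the restricted Lie algebra with basis $a,b,c$, where $c=[a,b]$ is central, $a^{[p]}=b^{[p]}=0$ and $c^{[p]}=c$. The ideal $ka+kc$ corresponds to $\alpha_p\times\mu_p$, but $ka$ is not an ideal.
\end{rem}

A \textit{lift} of $\oP$ is an $N$-torsor $P\to\oP$ with a $G$-action which extends the action of $N$ and covers the action of $\oG$ on $\oP$. Equivalently, it is a $G$-torsor over $\fX^{\bfr}$ with $P/N=\oP$. A \textit{complement} is a subgroup of $G$ which maps isomorphically onto $\oG$.

\begin{lem}\label{lem:complement}
If a lift $P$ is not Nori-reduced, then $P\to\oP$ has a section which is equivariant under some complement $H$.
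\end{lem}

\begin{proof}
Let $Q\subset P$ be an $H$-torsor with $H\ne G$. Its image in $\oP$ is a torsor under the image of $H$ in $\oG$. As $\oP$ is Nori-reduced, we get $G=NH$. The subgroup $H\cap N$ is normalized by $H$ and by the commutative group $N$, so it is normal in $G$. It differs from $N$ because $H\neq G$, so it is trivial. Therefore $H$ is a complement, and $Q\to\oP$ is an isomorphism whose inverse is the required section.
\end{proof}

\subsection{The kernel $\mu_p$}

\begin{lem}(cf.~\cite[Proposition 3.2]{ot18})\label{lem:count}
Let $\calM$ be a line bundle on $U$. The nonzero rational sections $s$ of $\calM$ for which $\divi_U(s)$ is divisible by $p$ form exactly $p^{\gamma+n-1}$ classes modulo $K^{\times p}$.
\end{lem}

\begin{proof}
Extend $\calM$ to $X$ and write $\divi_X(s)=pE+\sum_{i=0}^{n-1}a_ix_i$ with $0\le a_i<p$. Since $k^{\times}\subset K^{\times p}$, sending $s$ to $((a_i),[E])$ identifies the classes in question with the pairs satisfying $p[E]=[\calM]-\sum a_i[x_i]$ in $\Pic(X)$. The right-hand side has degree divisible by $p$ for $p^{n-1}$ tuples $(a_i)$. For each of them there are $p^{\gamma}$ solutions $[E]$, by (J).
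\end{proof}

\begin{prop}\label{prop:mu}
Suppose that $N=\mu_p$ and $\#\Hom(G,\mu_p)\le p^{\gamma+n-1}$. Then the pullback of $\oP$ to $\fX^{\bfr+\unit}$ has a Nori-reduced lift.
\end{prop}

\begin{proof}
Let $W$ be the weight-one subspace for $\mu_p$ in the regular representation $k[G]$. It is nonzero because $k[G]\to k[\mu_p]$ is surjective, and it is $G$-stable because $N$ is central. So $\oG$ acts on the space $\PP(W)$ of lines in $W$. The twist of $\PP(W)$ by $\oP$ is a Severi--Brauer scheme over $\fX^{\bfr}$. By (T) and Lemma \ref{lem:sections}(2) it has a section, i.e.\ there is an equivariant map $\oP\to\PP(W)$. Let $\calL$ be the pullback of the tautological line bundle. It is a $G$-equivariant line bundle on $\oP$ on which $N=\mu_p$ acts by scalar multiplication. Hence $\calL^{\otimes p}$ is $\oG$-equivariant and descends to a line bundle $\calM$ on $\fX^{\bfr}$.

Let $s$ be a nonzero rational section of $\calM$ with $\divi_U(s)$ divisible by $p$. Pull everything back to $\fX^{\bfr+\unit}$, keeping the notation. The torsor $\oP$ stays Nori-reduced by Lemma \ref{lem:sections}(3). Now $\divi(s)=pE$ for a divisor $E$ on $\fX^{\bfr+\unit}$, so $s$ generates $\calM(-pE)$. Therefore
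\begin{equation*}
P_s=\{\ell\in\calL(-E)\mid\ell^{\otimes p}=s\}
\end{equation*}
is a $G$-stable $\mu_p$-torsor over $\oP$, that is, a lift.

Suppose that $P_s$ is not Nori-reduced. By Lemma \ref{lem:complement}, there are a complement $H$ and an $H$-invariant section $\ell$ of $\calL$ over the generic fibre $\oP_K$ such that $s=\ell^{\otimes p}$. As $\oP_K$ is an $H$-torsor over $K$, the $H$-invariant sections form a one-dimensional $K$-vector space, by descent. Thus $H$ determines $s$ modulo $K^{\times p}$.

Each complement $H$ is the kernel of a nontrivial homomorphism $G=\mu_p\times H\to\mu_p$. So there are fewer than $p^{\gamma+n-1}$ complements, and by Lemma \ref{lem:count} some $P_s$ is Nori-reduced.
\end{proof}

\subsection{The kernel $\alpha_p^d$}\label{subsec:alpha}

\begin{prop}\label{prop:alpha}
Suppose that $N=\alpha_p^d$. Then $\oP$ has a Nori-reduced lift.
\end{prop}

\begin{proof}
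Put $V=V'=\G_a^d$, and let $F:V\to V'$ raise each coordinate to the $p$th power, so that $N=\ker F$. By Lemma \ref{lem:minimal}, conjugation extends to a linear action $(g,v)\mapsto g\cdot v$ of $\oG$ on $V$. Its Frobenius twist is a linear action on $V'$ for which $F$ is equivariant. Let $M$ and $M'$ be the $A$-modules of equivariant maps from $\oP$ to $V$ and to $V'$. They are the global sections of two vector bundles of rank $d$ on $\fX^{\bfr}$, so $M\otimes_AK$ and $M'\otimes_AK$ have dimension $d$ over $K$.

\smallskip
\textit{Construction of lifts.} Let $G$ act on the space $V\otimes k[G]$ of maps $\varphi:G\to V$ by $(h\varphi)(g)=\varphi(gh)$. Consider the $G$-stable affine subspace
\begin{equation*}
Z=\{\varphi\mid\varphi(\nu g)=\nu+\varphi(g)\text{ for all }\nu\in N,\ g\in G\}.
\end{equation*}
It is nonempty: the $V$-torsor induced by the $N$-torsor $G\to\oG$ is trivial because $\oG$ is affine, and a trivialization restricts to such a $\varphi$. Embed $V$ as a subrepresentation of $V\otimes k[G]$ by sending $v$ to the map $g\mapsto g\cdot v$. Translation by $V$ preserves $Z$, since $N$ acts trivially on $V$. For $\nu\in N$ and $\varphi\in Z$ we have
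\begin{equation*}
(\nu\varphi)(g)=\varphi(g\nu g^{-1}g)=g\cdot\nu+\varphi(g),
\end{equation*}
so $\nu\in N\subset G$ acts on $Z$ as the translation by $\nu\in V$. Consequently $Z/V$ is an affine space with an affine action of $\oG$. Lemma \ref{lem:sections}(1), applied to its twist, gives an equivariant map $\oP\to Z/V$.

The pullback $T=\oP\times_{Z/V}Z$ is a $V$-torsor over $\oP$ with a compatible action of $G$, and the two actions of $N$ on it coincide. Hence $T/N\to\oP$ is a $\oG$-equivariant $V'$-torsor. It descends to a torsor under a vector bundle on $\fX^{\bfr}$. By Lemma \ref{lem:sections}(1) again, it has equivariant sections $s:\oP\to T/N$, and these form a torsor under $M'$. The preimage $P_s\subset T$ of such a section is a lift of $\oP$.

\smallskip
\textit{Choice of $s$.} Call $s$ \textit{bad} if $P_s$ is not Nori-reduced. We may assume that some $s_0$ is bad. If $s$ is bad, Lemma \ref{lem:complement} gives a splitting $\sigma:\oG\to G$ and a section $u:\oP\to T$ above $s$ with $u(gy)=\sigma(g)u(y)$ for $g\in\oG$ and $y\in\oP$. Fix such a pair $(\sigma_0,u_0)$ for $s_0$. Write $u=w+u_0$ and $\sigma(g)=c(g)\sigma_0(g)$, with maps $w:\oP\to V$ and $c:\oG\to N$. Then $s-s_0=F(w)$ and
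\begin{equation}\label{eq:w}
w(gy)-g\cdot w(y)=c(g).
\end{equation}
Let $S$ be the $k$-vector space of all $w:\oP\to V$ which satisfy \eqref{eq:w} for some map $c:\oG\to V$. We have shown that $s-s_0\in F(S)$ for every bad $s$. It remains to see that $M'\not\subset F(S)$.

The linear map $S\to V\otimes k[\oG]$, $w\mapsto c$, has kernel $M$. So $S/M$, and with it $F(S)/F(M)$, has finite dimension over the perfect field $k$. On the other hand, $F(aw)=a^pF(w)$ for $a\in A$, so $F(M)$ is an $A^p$-submodule of $M'$ of rank at most $d$. The rank of $M'$ over $A^p$ is $pd$, because $[K:K^p]=p$. Thus $M'/F(M)$ contains a copy of $A^p$ and has infinite dimension over $k$. Hence $M'\not\subset F(S)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $G''$ is finite, the surjection in (ii) factors through some $\pi^{\N}(\fX^{\bfr})$. So $\fX^{\bfr}$ carries a Nori-reduced $G''$-torsor. We show by induction on the order of $G'$ that some $\fX^{\bfr'}$ carries a Nori-reduced $G$-torsor.

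This is clear if $G'=1$. Otherwise, choose $N\subseteq G'$ minimal among the nontrivial normal subgroups of $G$. It is solvable by (iii). Since $\X(G/N)\subseteq\X(G)$, the pair $(G/N,G'/N)$ satisfies (i)--(iii), and by induction there is a Nori-reduced $G/N$-torsor over one of the root stacks. Condition (i) gives $\#\Hom(G,\mu_p)=\#\X(G)[p]\le p^{\gamma+n-1}$. By Lemma \ref{lem:minimal}, one of Propositions \ref{prop:mu} and \ref{prop:alpha} applies and yields a Nori-reduced $G$-torsor $P$. This finishes the induction.

By Lemma \ref{lem:scheme}, $P|_U$ extends to a $G$-torsor $Y$ over one of the root stacks such that $Y$ is a scheme. By Lemma \ref{lem:sections}(3), $Y$ is Nori-reduced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $m=n-1$ and $G'=G$ in Theorem \ref{thm:main}.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ab57} S.~Abhyankar, \textit{Coverings of algebraic curves}, Amer. J. Math. \textbf{79} (1957), 825--856.
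\bibitem{alp13} J.~Alper, \textit{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.
\bibitem{bb} I.~Biswas and N.~Borne, \textit{Tamely ramified torsors and parabolic bundles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022).
\bibitem{bv15} N.~Borne and A.~Vistoli, \textit{The Nori fundamental gerbe of a fibered category}, J. Algebraic Geom. \textbf{24} (2015), 311--353.
\bibitem{brv} G.~Bresciani and A.~Vistoli, \textit{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, arXiv:2210.03406.
\bibitem{cadman} C.~Cadman, \textit{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.
\bibitem{de72} M.~Demazure, \textit{Lectures on $p$-divisible groups}, Lecture Notes in Math. \textbf{302}, Springer, 1972.
\bibitem{gs} P.~Gille and T.~Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.
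\bibitem{ha94} D.~Harbater, \textit{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. \textbf{117} (1994), 1--25.
\bibitem{kk} M.~Krasner and L.~Kaloujnine, \textit{Produit complet des groupes de permutations et probl\`eme d'extension de groupes III}, Acta Sci. Math. (Szeged) \textbf{14} (1951), 69--82.
\bibitem{li08} M.~Lieblich, \textit{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.
\bibitem{mi17} J.~S.~Milne, \textit{Algebraic groups}, Cambridge University Press, 2017.
\bibitem{mu} D.~Mumford, \textit{Abelian varieties}, Oxford University Press, 1970.
\bibitem{no82} M.~V.~Nori, \textit{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.
\bibitem{ot18} S.~Otabe, \textit{On a purely inseparable analogue of the Abhyankar conjecture for affine curves}, Compos. Math. \textbf{154} (2018), 1633--1658.
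\bibitem{ot19} S.~Otabe, \textit{An embedding problem for finite local torsors over twisted curves}, arXiv:1903.00726, version dated February 9, 2020.
\bibitem{otz} S.~Otabe, F.~Tonini and L.~Zhang, \textit{A generalized Abhyankar's conjecture for simple Lie algebras in characteristic $p>5$}, arXiv:2003.03240.
\bibitem{ra94} M.~Raynaud, \textit{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. \textbf{116} (1994), 425--462.
\bibitem{se90} J.-P.~Serre, \textit{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 341--346.
\bibitem{se92} J.-P.~Serre, \textit{Topics in Galois theory}, Jones and Bartlett, 1992.
\end{thebibliography}
}

\end{document}
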